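\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Degenerate equations with gradient constraints]{Degenerate Fully Nonlinear PDE with Variable Coefficients and Non-strictly Convex Gradient Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain $W^{2,\infty}$ regularity up to the boundary for Bellman equations with convex gradient constraints, without uniform ellipticity. Both the operator and the constraint may depend on $x$, and the constraint set may have corners and flat faces. Uniform ellipticity is replaced by conditions that concern only the degenerate directions, and no barrier is assumed. Examples show that the constant in the interior condition and the $C^{3,1}$ regularity of the boundary values are sharp, and that the condition at the boundary cannot be omitted.\medskip

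\noindent\textsc{Mathematics Subject Classification.} 35J70, 35R35, 35B65, 49N60.
\end{abstract}
\maketitle

\section{Introduction}

Elliptic equations with a gradient constraint are the dynamic programming equations of singular stochastic control. Their regularity theory goes back to Evans \cite{E}, who treated
\[
\max\{-Lu-f,\;|Du|-g\}=0
\]
for a linear uniformly elliptic operator $L$. Wiegner \cite{W} extended his $W^{2,\infty}_{\rm loc}$ estimate to variable coefficients, and Ishii and Koike \cite{IK} reached the boundary. Yamada \cite{Y} considered a maximum of finitely many linear operators. Hynd \cite{H} and Hynd and Mawi \cite{HM} allowed uniformly convex constraints. The latter paper gives $W^{2,p}_{\rm loc}$ solutions for convex operators $F(x,D^2u)$, and $W^{2,\infty}_{\rm loc}$ solutions when $x$ enters only through the source term. Safdari \cite[Theorem 1]{S} removed the smoothness and the strict convexity of the constraint, and proved global $W^{2,\infty}$ regularity for operators independent of $x$. All these results require uniform ellipticity. Some degenerate models have been treated using the convexity or concavity of the solution; see for example \cite{FFS,CQ}.

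For degenerate Bellman equations without constraints, second derivative bounds were obtained by Lions \cite{L2} and Krylov \cite{K1,K2,K3}; see also \cite{ITW,Z1,Z2} and the recent works \cite{Ly,PR}. The usual hypotheses are that every operator is nondegenerate in the normal direction, or that there is a barrier $\psi$ with $L^\alpha\psi\le-1$ for every control $\alpha$. A gradient constraint violates both, because it adds the first order operators $\pm\ip{e}{Du}$ to the family.

In this paper we remove uniform ellipticity from Safdari's theorem for Bellman operators, and we let the operator and the constraint depend on $x$. Let $U\subset\R^n$, $n\ge2$, be bounded and open. We consider
\begin{equation}\label{main}
\begin{cases}\max\{F[u],\;H(x,Du)\}=0&\text{in }U,\\ u=\varphi&\text{on }\partial U,\end{cases}
\end{equation}
where $F[u]=F(x,u,Du,D^2u)=\max_{\alpha\in\cA}\{-L^\alpha u-f^\alpha(x)\}$ and
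\[
L^\alpha u=\tr(a^\alpha(x)D^2u)+\ip{b^\alpha(x)}{Du}-c^\alpha(x)u,\qquad a^\alpha=\sum_{i=1}^{n_1}\sigma^\alpha_i\otimes\sigma_i^\alpha .
\]
For each $x$ let $K(x)$ be a compact convex set with the origin in its interior, and let $\gamma(x,\cdot)$ be its gauge. We set
\[
H(x,p)=\max_{|e|=1}\{\ip{e}{p}-\gamma(x,e)\}.
\]
Then $H\le0$ means that $p$ lies in the polar set $K^\circ(x)$. The function $H$ has the same sign as the function $\gamma^\circ-1$ used in \cite{S}, where $\gamma^\circ$ is the gauge of $K^\circ$.

\begin{defn}
$F$ is \textbf{weakly nondegenerate} if $\bigcap_\alpha\ker a^\alpha(x)=\{0\}$ for all $x\in\overline U$. It is \textbf{invariant} if $F(x,s,p,O^TMO)=F(x,s,p,M)$ for all $O$ in a closed subgroup of $O(n)$ that acts transitively on the unit sphere.
\end{defn}

Our assumptions are stated in Section \ref{sec2}. Assumption \ref{A1} says that the coefficients are $C^2$ in $x$. Assumptions \ref{A2} and \ref{A3} concern the degenerate directions, in the interior and at the boundary. They hold in each of the following cases.
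\begin{enumerate}
\item[(i)] All $a^\alpha(x)$ are positive definite.
\item[(ii)] $\sigma_i^\alpha,b^\alpha$ are constant and $F$ is invariant. The shape of $U$ is arbitrary.
\item[(iii)] $\sigma^\alpha_i$ are constant, $b^\alpha=0$, and $\partial U$ has no \emph{saddle point}, that is, no point with principal curvatures of both signs. This includes convex domains and planar domains.
\item[(iv)] The coefficients are variable, $c^\alpha$ is large compared to $|D\sigma^\alpha|^2+|Db^\alpha|$, and for each $\alpha$ either $a^\alpha$ is nondegenerate in the normal direction on $\partial U$, or all the fields $\sigma_i^\alpha$ are tangent to $\partial U$.
\end{enumerate}
For instance, (ii) contains the degenerate Monge--Amp\`ere equation $\det D^2u=h^n$, $0\le h\in C^2$, with a polyhedral gradient constraint. Here $F$ is the maximum of $-\tr(aD^2u)+n(\det a)^{1/n}h$ over $a\ge0$ with $\tr a=1$.

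Our main result is the following.

\begin{thm}\label{T1}
Let Assumptions \ref{A1}, \ref{A2}, \ref{A3} hold, and let $\partial U$ and $\varphi$ be $C^{3,1}$. Suppose $F[\varphi]<0$ and $H(x,D\varphi)<0$ on $\overline U$. Then \eqref{main} has a unique viscosity solution $u\in C^0(\overline U)$. It is Lipschitz, and $D^2u\le CI$ in $U$ in the sense of distributions. If $F$ is weakly nondegenerate, then $u\in W^{2,\infty}(U)$, and $u$ satisfies \eqref{main} a.e.
\end{thm}

A strict subsolution is also assumed in \cite{HM}. When nothing depends on $x$, we can use the weaker condition of \cite{S} instead. It involves the obstacles
\[
\rho(x)=\min_{y\in\partial U}[\gamma(x-y)+\varphi(y)],\qquad\bar\rho(x)=\min_{y\in\partial U}[\gamma(y-x)-\varphi(y)].
\]

\begin{thm}\label{T2}
Let $\gamma$ and the coefficients of $F$ be independent of $x$, let Assumptions \ref{A1}, \ref{A3} hold, and let $F$ be weakly nondegenerate. Let $\partial U$ and $\varphi$ be $C^{3,1}$, with $\gamma^\circ(D\varphi)<1$ on $\R^n$. Suppose that
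\begin{enumerate}
\item[(a)] $F[\varphi-\psi_0]<0$ on $\overline U$ for some $\psi_0\in C^{3,1}(\R^n)$ with $\psi_0>0$ in $U$, and $\psi_0=0$, $D\psi_0\neq0$ on $\partial U$;
\item[(b)] $F=0$ has a viscosity subsolution $\underline u\in C^0(\overline U)$ with $-\bar\rho\le\underline u\le\rho$.
\end{enumerate}
Then some $u\in W^{2,\infty}(U)$ satisfies \eqref{main} a.e.
\end{thm}

\begin{rem*}
Condition (a) does not involve the constraint. It holds for a large multiple of any defining function with $L^\alpha\psi_0<0$ on $\overline U$ for all $\alpha$. So it is automatic if $F$ is uniformly elliptic, and also if $U$ is uniformly convex, $a^\alpha\ne0$ and $b^\alpha=0$.
\end{rem*}

\begin{rem*}
Weak nondegeneracy cannot be dropped, since $F\equiv-1$ gives $u=\rho$. In the appendix we show that Theorem \ref{T1} fails at the endpoint $\theta=1$ of Assumption \ref{A2}, for $\varphi\in C^{3,\beta}$ with $\beta<1$, and for non-strict subsolutions. We also show that (iii) fails in every domain with a saddle point.
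\end{rem*}

These theorems do not contain all of \cite[Theorem 1]{S}, which allows $C^{2,\beta}$ data and nonconvex dependence on $(u,Du)$. The first feature is necessarily lost for degenerate operators, and we do not treat the second. We also do not claim that Assumption \ref{A3} is necessary for each individual operator.

We use three ideas of Krylov \cite{K1,K2,K3}: lifting $(u-\varphi)/\psi$ to the hypersurface $\{|r|^2=\psi(x)\}\subset\R^{n+4}$, where $\psi$ defines $U$; proving a weak interior estimate; and differentiating the equation with the help of time changes, drifts and rotations. The use of a subsolution in place of convexity of the boundary is familiar from the work of Guan \cite{G}. The main new step is to run Krylov's scheme for a family that has no barrier. In the interior we build the weights from $u-\varphi$, with exponents chosen so that the terms containing $L\psi$ cancel. At the boundary we use the continuity of $(u-\varphi)/\psi$ to discard all controls except those covered by Assumption \ref{A3}.

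Section \ref{sec2} contains the assumptions, the approximating problems, and a H\"older estimate for $(u-\varphi)/\psi$. Theorem \ref{T1} is proved in Section \ref{sec3}, and Theorem \ref{T2} is deduced from it in Section \ref{sec4}. The examples are in Appendix \ref{app}.

\section{Assumptions and Preliminaries}\label{sec2}

Let $\nu$ be the inward unit normal to $\partial U$. Fix $\psi\in C^{3,1}(\R^n)$ which is positive in $U$, negative outside $\overline U$, constant near infinity, and equal to the signed distance near $\partial U$. We write $D_Xh=h_X=\ip{Dh}{X}$ and $D^2_{XX}h=h_{XX}=\ip{D^2h\,X}{X}$. In the last expression $X$ is not differentiated, even if it is a vector field.

\begin{assumption}\label{A1}
$\cA$ is a compact metric space. The functions $\sigma_i^\alpha,b^\alpha,c^\alpha,f^\alpha$ and their first two $x$-derivatives are bounded and continuous on $\cA\times\R^n$, and $c^\alpha\ge0$. The function $\gamma$ and its first two $x$-derivatives are bounded and continuous on $\R^n\times\mathbb S^{n-1}$.
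\end{assumption}

\begin{assumption}\label{A2}
There is $\theta\in[0,1)$ such that, for $\alpha\in\cA$ and $x\in\overline U$,
\[
2\sum_i|D_\xi\sigma_i^\alpha|^2+2\ip{D_\xi b^\alpha}{\xi}\le\theta c^\alpha\qquad\text{whenever }|\xi|=1\text{ and }a^\alpha(x)\xi=0 .
\]
\end{assumption}

This is the classical condition on the discount factor, imposed only on the kernel of $a^\alpha$; compare \cite{L2,Z1}. For $y\in\partial U$ let
\[
\ell^\alpha(y)=L^\alpha\psi(y),\qquad\cE(y)=\{\alpha:\ a^\alpha(y)\nu(y)=0,\ \ell^\alpha(y)<0\}.
\]

\begin{assumption}\label{A3}
For each $y\in\partial U$ there is a linear map $S$ of the tangent space $T_y\partial U$ to itself such that
\[
D_\xi\ip{\sigma_i^\alpha}{D\psi}(y)=-\ip{\sigma_i^\alpha(y)}{S\xi}\qquad\text{for all }\alpha\in\cE(y),\ i\le n_1,\ \xi\in T_y\partial U,
\]
and at least one of the following holds:
\begin{enumerate}
\item[(a)] $F$ is invariant;
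\item[(b)] $S=S^T\ge0$, and $\tr(a^\alpha(y)S)<-2\ell^\alpha(y)$ for all $\alpha\in\cE(y)$.
\end{enumerate}
\end{assumption}

In case (i) of the introduction, $\cE(y)$ is empty. In case (ii) we take $S=-D^2\psi(y)$. In case (iii) the same choice works at convex points, since $\tr(a^\alpha S)=-\ell^\alpha$, while $\cE(y)$ is empty at concave points. In case (iv) we take $S=0$.

Until the end of Section \ref{sec3}, $U$ and $\varphi$ are as in Theorem \ref{T1}. The proofs in this section do not use Assumptions \ref{A2} and \ref{A3}.

\subsection{The approximating problems}

We regard $e\in\mathbb S^{n-1}$ as a control with $\sigma_i=0$, $b=-e$, $c=0$ and $f=\gamma(\cdot,e)$. With $\cB=\cA\sqcup\mathbb S^{n-1}$ we have
\[
G[u]:=\max\{F[u],H(x,Du)\}=\max_{\alpha\in\cB}\{-L^\alpha u-f^\alpha\}.
\]
Each of the three assumptions passes from $\cA$ to $\cB$. For some $\delta>0$,
\begin{equation}\label{strict}
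L^\alpha\varphi+f^\alpha\ge2\delta\qquad\text{on }\overline U,\text{ for all }\alpha\in\cB .
\end{equation}
If $u_1$ is a viscosity subsolution and $0<t<1$, then $G[(1-t)u_1+t\varphi]\le-2t\delta$. Since $\sigma_i^\alpha$ and $b^\alpha$ are Lipschitz, strict subsolutions can be compared with supersolutions \cite[Example 3.6 and Section 5.C]{CIL}. Letting $t\to0$, we obtain the comparison principle for \eqref{main}, and hence uniqueness.

Let $\psi_k,\varphi_k$ be mollifications of $\psi,\varphi$. Near $\overline U$ they are bounded in $C^4$ and converge in $C^3$. Put $U_k=\{\psi_k>0\}$. With $\mathbf j=(s,p,M)$ and radial mollifiers $\eta_k$ of radius $1/k$, let
\[
G_k(x,\mathbf j)=\iint G(x-\tilde x,\mathbf j-\tilde{\mathbf j})\,\eta_k(\tilde x)\eta_k(\tilde{\mathbf j})\,d\tilde x\,d\tilde{\mathbf j}-\frac1k\tr M .
\]
We use the Frobenius norm for $M$, so $G_k$ is invariant if $F$ is. The operator $G_k$ is smooth, uniformly elliptic, convex and Lipschitz in $\mathbf j$, and nondecreasing in $s$. Its $x$-derivatives are Lipschitz in $\mathbf j$, and $G_k\to G$ locally uniformly. By the Evans--Krylov theory \cite[Sections 17.5 and 17.8]{GT} and Schauder estimates, there is $u_k\in C^\infty(\overline U_k)$ with $G_k[u_k]=0$ in $U_k$ and $u_k=\varphi_k$ on $\partial U_k$. Set
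\[
w_k=u_k-\varphi_k,\qquad v_k=w_k/\psi_k\in C^\infty(\overline U_k).
\]
Below, $k$ is large, and constants do not depend on $k$.

\begin{lem}\label{Lbound}
We have $C^{-1}\le v_k\le C$.
\end{lem}
\begin{proof}
For a small fixed $t>0$ we have $G_k[\varphi_k+t\psi_k]<0$, so $v_k\ge t$. Since $H\ge|p|-C$, an affine function with large slope is a supersolution, so $w_k\le C$. For the same reason, if $N$ is large and fixed, $\varphi_k+N\psi_k$ is a supersolution in a fixed strip $\{0<\psi_k<s\}$ where $|D\psi_k|\ge1/2$. It dominates $u_k$ on the boundary of the strip, so $v_k\le N$ in the strip.
\end{proof}

\begin{lem}\label{Lsupp}
For each $x_0\in\overline U_k$ there are a linear operator $L$ and a function $f\ge\delta$ such that
\begin{equation}\label{supp}
Lw_k+f\ge0\ \text{ on }\overline U_k,\qquad\text{with equality at }x_0 .
\end{equation}
Here $L-\frac1k\Delta$ is an average of operators $L^\alpha$, $\alpha\in\cB$, with coefficients translated by at most $1/k$. Up to $O(1/k)$ in $C^2$, $f$ is the corresponding average of $f^\alpha+L^\alpha\varphi_k$.

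If $F$ is invariant under $O$, and $L^O$ is obtained from $L$ by replacing its leading matrix $a$ with $OaO^T$, then also $L^Ow_k+f+(L^O-L)\varphi_k\ge0$ on $\overline U_k$.
\end{lem}
\begin{proof}
In the integral that defines $G_k[u_k](x_0)$, choose a maximizing control $\alpha(\tilde x,\tilde{\mathbf j})$ measurably. Using this choice for all $(x,\mathbf j)$, we obtain $L$ and $\tilde f$ with $G_k[h]\ge-Lh-\tilde f$ for all $h$, and equality for $h=u_k$ at $x_0$. Take $f=\tilde f+L\varphi_k\ge-G_k[\varphi_k]\ge\delta$. For the last claim, apply the same lower bound to $0=G_k(x,u_k,Du_k,O^TD^2u_kO)$.
\end{proof}

We call $L$ a \emph{supporting operator} at $x_0$, and write
\[
L=L_0-c,\qquad L_0=\sum_iD^2_{\sigma_i\sigma_i}+D_b,\qquad a=\sum_i\sigma_i\otimes\sigma_i .
\]
For such operators $\sum_i$ includes the averaging integral and the $n$ constant fields coming from $\frac1k\Delta$. Thus $\sum_i\|\sigma_i\|_{C^2}^2\le C$, and $b,c,f$ are bounded in $C^2$.

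\subsection{Regularity of the quotient}

Consider the smooth compact hypersurface without boundary
\[
\Sigma_k=\{z=(x,r)\in\R^n\times\R^4:\ |r|^2=\psi_k(x)\}.
\]
Functions of $x$ are regarded as functions on $\Sigma_k$. Let $e_1,\dots,e_4$ be the standard basis of $\R^4$. Given $L$, put $s_i=\ip{\sigma_i}{D\psi_k}$ and
\begin{equation}\label{fields}
X_{ij}=\big(r_j\sigma_i,\ \tfrac12s_ie_j\big),\qquad Y=\Big(|r|^2b+2\sum_is_i\sigma_i,\ \tfrac12(L_0\psi_k)r\Big).
\end{equation}
Let $\cX=\sum_{i,j}D^2_{X_{ij}X_{ij}}+D_Y$. Both $D_{X_{ij}}$ and $\cX$ annihilate $\psi_k-|r|^2$. Hence $\cX$ restricts to a degenerate elliptic operator on $\Sigma_k$. For $h=h(x)$ we have, on $\Sigma_k$,
\begin{equation}\label{lift}
D_{X_{ij}}h=r_jh_{\sigma_i},\qquad\cX h=\psi_kL_0h+2\ip{aD\psi_k}{Dh}.
\end{equation}
So with $\ell=L\psi_k$, \eqref{supp} becomes
\begin{equation}\label{supp2}
\cX v_k+\ell v_k+f\ge0\ \text{ on }\Sigma_k,\qquad\text{with equality where }x=x_0 .
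\end{equation}

\begin{lem}\label{Lholder}
There is $\beta>0$ such that $|v_k(\tilde z)-v_k(z)|\le C|\tilde z-z|^\beta$ on $\Sigma_k$. Hence $v_k$ is bounded in $C^{\beta/2}(\overline U_k)$.
\end{lem}
\begin{proof}
We omit $k$. Let $0<\beta\le1/2$ and $R=|\tilde z-z|^\beta$. Let $m$ be the supremum of $(v(\tilde z)-v(z))/(v(z)^{1-\beta}R)$. If $m>0$, it is attained with $z\ne\tilde z$, because $v$ is smooth. Take a supporting operator at the projection of $z$. Let $\tilde\cX$ be the operator on $\Sigma\times\Sigma$ formed with the fields $\tilde X_{ij}=(X_{ij}(z),X_{ij}(\tilde z))$ and $(Y(z),Y(\tilde z))$. The fields \eqref{fields} are uniformly Lipschitz, so
\[
\Big(\sum|D_{\tilde X_{ij}}R|^2\Big)^{1/2}+|\tilde\cX R|\le C\beta R .
\]
At the maximum point, \eqref{supp2} gives
\[
m\,\tilde\cX\big(v(z)^{1-\beta}R\big)\ge\tilde\cX\big(v(\tilde z)-v(z)\big)\ge-\ell(z)\big(v(\tilde z)-v(z)\big)-C|\tilde z-z| .
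\]
Divide by $mv(z)^{1-\beta}R$, and put $p=(\sum|D_{X_{ij}}v|^2)^{1/2}/v$ at $z$. We get
\[
-(1-\beta)\Big(\frac fv+\ell\Big)-\beta(1-\beta)p^2+C\beta p+C\beta\ge-\ell-\frac Cm .
\]
Thus $f/v\le C\beta+C/m$. Since $f/v\ge\delta/C$, this bounds $m$ when $\beta$ is small.
\end{proof}

Extend $v_k$ to $\R^n$ with a uniform H\"older bound, and pass to a subsequence that converges locally uniformly to a function $v$. By the stability of viscosity solutions \cite[Section 6]{CIL}, $u=\varphi+\psi v$ is the solution of \eqref{main}. For a fixed $\alpha$ we have $(L^\alpha+\frac1k\Delta)u_k+f^\alpha\ge0$ with mollified coefficients. In the limit,
\begin{equation}\label{dist}
L^\alpha u+f^\alpha\ge0\quad\text{in the sense of distributions in }U,\text{ for all }\alpha\in\cB.
\end{equation}
Taking $\alpha\in\mathbb S^{n-1}$, we see that $u$ is Lipschitz.

\begin{lem}\label{Lbdry}
For $y\in\partial U$ and $\alpha\in\cB$ let $E^\alpha(y)=f^\alpha(y)+L^\alpha\varphi(y)+v(y)\ell^\alpha(y)$. If $a^\alpha(y)\nu(y)=0$, then $E^\alpha(y)\ge0$.
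\end{lem}
\begin{proof}
Take coordinates $x=(x',x_n)$ with $y=0$ and $\nu(y)=(0,1)$. Let $\chi\ge0$ be a nonzero test function supported in $\{|x'|<1,\ N<x_n<N+1\}$, and put $\chi_s(x)=\chi(x'/s,x_n/s^2)$. If $N$ is large, $\chi_s$ is supported in $U$ for all small $s$. On its support the last component of $\sigma_i^\alpha$ is $O(s)$. Hence the formal adjoint satisfies $(L^\alpha)^*\chi_s=O(s^{-2})$. Also $u-\varphi-v(y)\psi=o(s^2)$ there. So \eqref{dist} gives
\[
\int\big(f^\alpha+L^\alpha\varphi+v(y)L^\alpha\psi\big)\chi_s\ge-o(1)\int\chi_s\qquad\text{as }s\to0.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{sec3}

Let $\lambda_k(z)$ be the positive part of the largest eigenvalue of the Riemannian Hessian $\nabla^2v_k$ on $\Sigma_k$, and let
\[
\Lambda_k=1+\max_{\Sigma_k}\lambda_k .
\]
We will show that $\Lambda_k$ is bounded. First we relate it to $D^2w_k$, and prove that it can blow up only at the boundary.

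\begin{lem}\label{Lhess}
We have $|\nabla v_k|+|Dw_k|\le C\sqrt{\Lambda_k}$. For $|\xi|=1$,
\begin{equation}\label{hess}
D^2_{\xi\xi}w_k\le C+C\Lambda_k\big(\psi_k+|D_\xi\psi_k|^2\big)\qquad\text{on }\overline U_k .
\end{equation}
Conversely, $\lambda_k\le C_s\big(\sqrt{\Lambda_k}+\max_{|\xi|=1}(D^2_{\xi\xi}w_k)^+\big)$ where $\psi_k\ge s>0$.
\end{lem}
\begin{proof}
We omit $k$. Along every unit speed geodesic we have $0<v\le C$ and $v''\le\Lambda$. Hence $|\nabla v|^2\le C\Lambda$. Put $\omega=\ip{Dv}{D\psi}/(|D\psi|^2+4\psi)$. For a tangent vector $\zeta=(\xi,h)$, that is, for $\psi_\xi=2\ip rh$, we have
\[
\nabla v=(Dv-\omega D\psi,\ 2\omega r),\qquad\nabla^2v(\zeta,\zeta)=v_{\xi\xi}-\omega(\psi_{\xi\xi}-2|h|^2).
\]
Taking $\xi=0$ and $h\perp r$ gives $2\omega\le\Lambda$. Where $\psi>0$, take $|\xi|=1$ and $h=\psi_\xi r/(2\psi)$. Then
\[
\psi v_{\xi\xi}\le\Lambda\big(\psi+\tfrac14\psi_\xi^2\big)+C\sqrt{\Lambda\psi}-\tfrac12\omega\psi_\xi^2,\qquad 2\psi_\xi v_\xi\le2\omega\psi_\xi^2+C\sqrt\Lambda|\psi_\xi| .
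\]
As $w_{\xi\xi}=\psi v_{\xi\xi}+2\psi_\xi v_\xi+v\psi_{\xi\xi}$, this proves \eqref{hess}. The other claims follow from the same formulas and $Dw=\psi Dv+vD\psi$.
\end{proof}

\begin{prop}\label{Pint}
If $\Lambda_k\to\infty$ along a subsequence, then along it $\lambda_k/\Lambda_k\to0$ uniformly on $\{\psi_k\ge s\}$, for every $s>0$.
\end{prop}
\begin{proof}
We omit $k$, and write $|h_\sigma|^2=\sum_ih_{\sigma_i}^2$. Let $C_0$ bound $4(\sum_i|D\sigma_i|^2)^{1/2}$ for all supporting operators. Put $\tilde w=(1-e^{-Nw})/N$. At a point where $L$ is supporting we have $L_0w=cw-f$, so
\begin{multline*}
e^{Nw}\big(L_0\tilde w+C_0|\tilde w_\sigma|-(1-\theta)c\tilde w\big)\\
=-f+C_0|w_\sigma|-N|w_\sigma|^2+\frac cN\big(Nw-(1-\theta)(e^{Nw}-1)\big)\le-\delta+\frac CN .
\end{multline*}
Fix $N\ge1$ large. Then $\tilde w\le1$, $\tilde w$ is comparable to $\psi$, and at that point
\begin{equation}\label{lyap}
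L_0\tilde w+C_0|\tilde w_\sigma|\le(1-\theta)c\tilde w-\delta_1
\end{equation}
for a fixed $\delta_1>0$. By Assumption \ref{A2} and compactness, there is $N_1$ such that for $|\xi|=1$,
\begin{equation}\label{growth}
2\sum_i|D_\xi\sigma_i|^2+2\ip{D_\xi b}\xi-2N_1\ip{a\xi}\xi\le\theta c+\delta_1/8 .
\end{equation}
This holds first for every $L^\alpha$ near $\overline U$, and then for supporting operators by averaging.

Let $\tau\in(0,1)$. A small $\kappa>0$ will be chosen independently of $\tau$, and constants $C$ depend on neither. Set
\begin{gather*}
W=\tilde w+\tau,\qquad\Pi=\psi+\tau,\qquad T=W^\kappa\Pi^{-2\kappa},\\
A(x,\xi)=W^{1-\kappa}|\xi|^2+\sqrt\kappa\,T\psi_\xi^2,\qquad Q(x,\xi)=w_{\xi\xi}+\Lambda^{-1/2}|Dw|^2|\xi|^2 .
\end{gather*}
Note that $W\le2$, that $W$ is comparable to $\Pi$, and that $\frac12\le W^\kappa T\le2$ for small $\kappa$. Let $m$ be the maximum of $Q/A$, attained at $(x_0,\xi)$ with $|\xi|=1$. We claim that, once $\kappa$ is fixed,
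\begin{equation}\label{weak}
m\le C_\tau\sqrt\Lambda+C\kappa^{-1/2}\tau^\kappa\Lambda .
\end{equation}
On the boundary $A=\tau^{1-\kappa}+\sqrt\kappa\,\tau^{-\kappa}\psi_\xi^2$, so for a boundary point $x_0$ this follows from Lemma \ref{Lhess}.

Suppose that $x_0$ is interior and $m>0$. Take a supporting operator at $x_0$, and define the following numbers at $(x_0,\xi)$:
\[
t=\psi_\xi,\quad p_i=\frac{W_{\sigma_i}}W,\quad q_i=\frac{\psi_{\sigma_i}}\Pi,\quad\mu=\frac{\kappa t}{2\Pi},\quad\pi_i=-4\mu q_i-N_1\ip{\sigma_i}\xi .
\]
In the variables $(x,\xi)$ consider $\cM_0=\sum_iD^2_{Z_iZ_i}+D_Z$ and $\cM=\cM_0-c$, where
\[
Z_i=(\sigma_i,\ D_\xi\sigma_i+\mu\sigma_i),\qquad Z=\Big(b,\ D_\xi b+2\mu b+\sum_i\pi_i\sigma_i\Big).
\]
By homogeneity $Q-mA\le0$ for all $\xi\in\R^n$. Hence $\cM Q\le m\cM A$ at $(x_0,\xi)$. We estimate both sides at this point.

Let $\mathcal R=(\sum_i|D^2w\,\sigma_i|^2)^{1/2}$. By \eqref{supp}, the function $L_0w-cw+f$ has a minimum at $x_0$. Therefore
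\[
|D(L_0w)|\le C\sqrt\Lambda,\qquad(L_0w)_{\xi\xi}\ge cw_{\xi\xi}-C\sqrt\Lambda .
\]
Expand $\cM_0w_{\xi\xi}-(L_0w)_{\xi\xi}-4\mu(L_0w)_\xi$. The third and fourth derivatives of $w$ cancel, and every remaining term has a factor $D^2w\,\sigma_i$ or $Dw$. So this expression is bounded in absolute value by $C_\tau(\mathcal R+\sqrt\Lambda)$. Likewise $|L_0(Dw)|\le C(\mathcal R+\sqrt\Lambda)$, which gives
\[
\cM\big(|Dw|^2|\xi|^2\big)\ge2\mathcal R^2-C_\tau\sqrt\Lambda\,(\mathcal R+\sqrt\Lambda).
\]
Consequently
\begin{equation}\label{MQ}
\cM Q\ge2\Lambda^{-1/2}\mathcal R^2-C_\tau(\mathcal R+\sqrt\Lambda)\ge-C_\tau\sqrt\Lambda .
\end{equation}

Next let $R=|t|(|p|^2+|q|^2)^{1/2}$. We use the concavity of $s^{1-\kappa}$, and then \eqref{lyap}, \eqref{growth} and $W|\mu|\le C\kappa|t|$, to obtain
\begin{align}
W^\kappa\cM(W^{1-\kappa}|\xi|^2)&\le(1-\kappa)\Big(L_0W+4\sum W_{\sigma_i}\ip{D_\xi\sigma_i+\mu\sigma_i}\xi\Big)-cW\notag\\
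&\quad+2W\Big(\sum|D_\xi\sigma_i+\mu\sigma_i|^2+\big\langle D_\xi b+2\mu b+\sum\pi_i\sigma_i,\xi\big\rangle\Big)\notag\\
&\le-\frac{\delta_1}4+C\kappa(1+R)+C\kappa^2\frac{t^2}W.\label{MA1}
\end{align}
For the second term of $A$ we have
\begin{align*}
D_{Z_i}T/T&=\kappa(p_i-2q_i),\qquad D_{Z_i}\psi_\xi=D_\xi\ip{\sigma_i}{D\psi}+\tfrac12\kappa tq_i,\\
LT/T&\le-\kappa\delta_1/W-2\kappa L_0\psi/\Pi-\kappa|p|^2+2\kappa|q|^2+\kappa^2|p-2q|^2,\\
\cM_0\psi_\xi&=(L_0\psi)_\xi+2\mu L_0\psi+\sum\pi_i\psi_{\sigma_i}=O(1)+\kappa tL_0\psi/\Pi-2\kappa t|q|^2 .
\end{align*}
Insert these into
\[
\cM(T\psi_\xi^2)=t^2LT+2tT\cM_0\psi_\xi+4t\sum D_{Z_i}T\,D_{Z_i}\psi_\xi+2T\sum(D_{Z_i}\psi_\xi)^2 .
\]
The two terms containing $L_0\psi/\Pi$, whose sign is unknown, cancel. For small $\kappa$ we are left with
\begin{equation}\label{MA2}
\frac{\cM(T\psi_\xi^2)}T\le-\kappa\delta_1\frac{t^2}W-\kappa R^2+C\kappa^2R^2+C\le-\kappa\delta_1\frac{t^2}W-\frac\kappa2R^2+C .
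\end{equation}
Combining \eqref{MA1} and \eqref{MA2} gives
\[
W^\kappa\cM A\le-\frac{\delta_1}4+C\sqrt\kappa+\Big(C\kappa R-\frac{\kappa^{3/2}}4R^2\Big)+\Big(C\kappa^2-\frac{\kappa^{3/2}\delta_1}2\Big)\frac{t^2}W .
\]
The first bracket is at most $C\sqrt\kappa$, and the second is negative for small $\kappa$. So we can fix $\kappa$ such that $\cM A\le-\delta_1/16$. Now \eqref{MQ} yields $m\le C_\tau\sqrt\Lambda$, and \eqref{weak} is proved.

On $\{\psi\ge s\}$ we have $A\le C_s|\xi|^2$, uniformly in $\tau$. By Lemma \ref{Lhess} and \eqref{weak}, $\lambda/\Lambda\le C_{s,\tau}\Lambda^{-1/2}+C_s\tau^\kappa$ there. Let $k\to\infty$ and then $\tau\to0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T1}}]
Suppose that $\Lambda_k\to\infty$ along a subsequence. By Proposition \ref{Pint}, we may assume that maximum points of $\lambda_k$ converge to $(y,0)$ with $y\in\partial U$. Take coordinates $x=(x',x_n)$ with $y=0$ and $\nu(y)=(0,1)$. Solving $\psi_k(x)=|r|^2$ for $x_n$, we use $z=(x',r)\in\R^{n+3}$ as a chart on $\Sigma_k$. On a fixed ball these charts are bounded in $C^4$ and converge in $C^3$. The operator $\cX$ is given in the chart by \eqref{fields} with the $x_n$-components deleted. We write $V_k(z)$ for $v_k$ in the chart.

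The proof has four parts. In Part I we use Assumption \ref{A3} to choose a quadratic form with which to measure $D^2V_k$. In Part II we maximize a weighted second derivative near $y$. In Part III we apply the equation at the maximum point. In Part IV we reach a contradiction and finish the proof.

\medskip PART I:\medskip

Let $B$ be a positive definite quadratic form in $\zeta=(\xi,h)\in\R^{n-1}\times\R^4$. Let $P=P(\zeta)$ be a skew-symmetric $n\times n$ matrix that depends linearly on $\zeta$. Replacing $\sigma_i$ with $e^{tP}\sigma_i$ throughout \eqref{fields} gives fields $X_{ij}(t,z)$ and $Y(t,z)$. A dot will denote the derivative at $t=0$ along $(t,z+t\zeta)$. Put
\begin{equation}\label{Gamma}
\Gamma(z,\zeta)=2\sum_{i,j}\ip{DB(\zeta)}{\dot X_{ij}}^2+2\sum_{i,j}B(\dot X_{ij})+\ip{DB(\zeta)}{\dot Y}.
\end{equation}
Let $\Gamma^\alpha$ be the same expression formed with $L^\alpha$ and $\psi$. It is continuous in $(\alpha,z,\zeta)$. Consider the compact set
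\[
\cE_0=\{\alpha\in\cB:\ a^\alpha(y)\nu=0,\ E^\alpha(y)=0\}.
\]
By \eqref{strict}, $\ell^\alpha(y)\le-2\delta/v(y)<0$ on $\cE_0$, so Assumption \ref{A3} applies to these controls. We claim that $B$ and $P$ can be chosen so that
\begin{equation}\label{neg}
\ell^\alpha(y)+\Gamma^\alpha(0,\zeta)<0\qquad\text{whenever }\alpha\in\cE_0\text{ and }B(\zeta)=1 .
\end{equation}

Take $B=|h|^2+\frac12\ip{S_1\xi}\xi$, with $S_1$ symmetric and positive definite. Fix $\alpha\in\cE_0$ and omit it from the notation. At $z=0$ we have $s_i=0$, and
\[
\dot s_i=\ip{P\sigma_i}\nu-\ip{\sigma_i}{S\xi},\qquad\dot X_{ij}=\big(h_j\sigma_i,\ \tfrac12\dot s_ie_j\big),\qquad\dot Y=\Big(2\sum\dot s_i\sigma_i,\ \tfrac12\ell h\Big).
\]
With $d_i=\dot s_i+\ip{S_1\xi}{\sigma_i}$ we therefore get
\[
\Gamma=2|h|^2\sum d_i^2+2\sum\dot s_id_i+\big(\ell+\tr(aS_1)\big)|h|^2 .
\]
In case (a) of Assumption \ref{A3}, transitivity implies that $P\mapsto P\nu$ maps the Lie algebra of the group onto $T_y\partial U$. Choose $P(\zeta)$ in this Lie algebra with $P\nu=-S\xi$, and let $S_1=\kappa I$. Then $\dot s_i=0$, and $d_i=O(\sqrt\kappa)$ on $\{B=1\}$. Hence $\ell+\Gamma\le\ell+C\kappa$.

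In case (b) take $P=0$ and $S_1=S+\kappa I$. On $\{B=1\}$ we have $|\dot s_i|\le C$, because $S\geq0$, and $d_i=\kappa\ip\xi{\sigma_i}=O(\sqrt\kappa)$. Since $|h|\le1$,
\[
\ell+\Gamma\le\max\{\ell,\ 2\ell+\tr(aS)\}+C\sqrt\kappa .
\]
In both cases \eqref{neg} holds for small $\kappa>0$, by the compactness of $\cE_0$. We fix these $B$ and $P$.

\medskip PART II:\medskip

For a function $\phi(t,z)$, possibly independent of $t$, define
\[
J\phi(z,\zeta,\eta)=\frac{d^2}{dt^2}\Big|_{t=0}\phi\big(t,z+t\zeta+\tfrac12t^2\eta\big).
\]
Thus $JV_k=D^2_{\zeta\zeta}V_k+D_\eta V_k$. Let $\eps\in(0,1)$ and $g=V_k-v(y)+\eps$. By Lemma \ref{Lholder} there is $\varrho\in(0,\eps)$ such that $\eps/2\le g\le2\eps$ on $\{|z|\le\varrho\}$ for large $k$. For $N,N'\ge1$ set
\[
\chi=N|x'|^2-N'|r|^2,\qquad\Psi=1+B(\zeta)^2+\eps|\eta|^2,\qquad\Phi=g^{1/2}e^\chi\Psi .
\]
Let $m_k$ be the supremum of $JV_k/\Phi$ over $|z|\le\varrho$ and all $\zeta,\eta$.

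The Riemannian Hessian of $v_k$ differs from $D^2V_k$ by $O(\sqrt{\Lambda_k})$. Testing at the maximum points of $\lambda_k$, which tend to $z=0$, we find $\liminf m_k/\Lambda_k\ge c_\eps>0$. So $m_k$ is positive, and is attained at some $(z_k,\zeta_k,\eta_k)$. At this point
\[
m_k\le C_\eps e^{-\chi(z_k)}\big(\lambda_k(z_k)+\sqrt{\Lambda_k}\big).
\]
The constants $c_\eps,C_\eps$ do not depend on $N,N'$. Proposition \ref{Pint} now forces $r_k\to0$, and then $\limsup e^{N|x_k'|^2}\le C_\eps/c_\eps$. We fix $N$, depending on $\eps$ but not on $N'$, such that $|z_k|<\varrho$ for large $k$.

At the maximum point, differentiation in $\eta$ and in the length of $\zeta$ gives
\[
DV_k=2m_kg^{1/2}e^\chi\eps\eta_k,\qquad D^2_{\zeta_k\zeta_k}V_k=2m_kg^{1/2}e^\chi B(\zeta_k)^2 .
\]
As $JV_k=m_k\Phi$ there, it follows that $\Psi=2$. Since $|DV_k|\le C\sqrt{\Lambda_k}$, we also get $\eta_k\to0$, and hence $B(\zeta_k)\to1$.

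\medskip PART III:\medskip

Take a supporting operator at the projection of $z_k$, and freeze $P=P(\zeta_k)$. Let $\cX^t,\ell^t,f^t$ correspond to $O=e^{tP}$ in Lemma \ref{Lsupp}; in case (b), $O=I$. The function $\cX^tV_k+\ell^tV_k+f^t$ of $(t,z)$ is nonnegative and vanishes at $(0,z_k)$. The functions $\ell^t,f^t$ are bounded in $C^2$. So at the maximum point
\begin{equation}\label{J1}
J(\cX^tV_k)+\ell\,JV_k\ge-C\sqrt{\Lambda_k}.
\end{equation}

Let $Z(t)=z+t\zeta+\frac12t^2\eta$. For a field $X(t,z)$, let $\hat X=(X,\dot X,\ddot X)$ consist of the value and the first two derivatives of $X(t,Z(t))$ at $t=0$. The curve $Z(t)+sX(t,Z(t))$ has the 2-jet $(z,\zeta,\eta)+s\hat X$. Interchanging the derivatives in $s$ and $t$ gives
\[
D_{\hat X}JV_k=J(D_XV_k),\qquad D^2_{\hat X\hat X}JV_k=J(D^2_{XX}V_k).
\]
Hence $J(\cX^tV_k)=\hat\cX JV_k$, where $\hat\cX=\sum D^2_{\hat X_{ij}\hat X_{ij}}+D_{\hat Y}$. At the maximum point $\hat\cX JV_k\le m_k\hat\cX\Phi$. Dividing \eqref{J1} by $JV_k=m_k\Phi$, we obtain
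\begin{equation}\label{J2}
\ell+\hat\cX\Phi/\Phi\ge-o(1).
\end{equation}
Here and below, $o(1)$ refers to $k\to\infty$ with $\eps,N,N'$ fixed.

Write $\Theta=e^\chi\Psi$. The concavity of $g^{1/2}$ absorbs the cross terms, because $-\frac14s_1^2+s_1s_2\le s_2^2$ for all real $s_1,s_2$. Thus
\[
\frac{\hat\cX\Phi}\Phi\le\frac{\cX g}{2g}+\sum\Big(\frac{D_{\hat X_{ij}}\Theta}\Theta\Big)^2+\frac{\hat\cX\Theta}\Theta .
\]
By \eqref{supp2}, $\cX g=-(f+\ell V_k)$. On $\Sigma_k$ we have $\chi=N|x'|^2-N'\psi_k$. So \eqref{lift} and $r_k\to0$ give
\[
\sum|D_{X_{ij}}\chi|^2=o(1),\qquad\cX\chi=4N\ip{aD\psi_k}{(x',0)}-2N'\ip{aD\psi_k}{D\psi_k}+o(1).
\]
Finally, $\Psi=2$, $B(\zeta_k)\to1$, $\eta_k\to0$, and $\sum|\ddot X_{ij}|^2+|\ddot Y|\le C$. Therefore
\[
\sum\Big(\frac{D_{\hat X_{ij}}\Psi}\Psi\Big)^2+\frac{\hat\cX\Psi}\Psi\le\Gamma(z_k,\zeta_k)+C\eps+o(1),
\]
with $C$ independent of $\eps,N,N'$.

Up to $o(1)$, the quantities $a,\ell,f,\Gamma$ are averages of the corresponding quantities for the individual controls, all with respect to the same probability measure. So the inequality that results from \eqref{J2} holds, up to $o(1)$, for at least one control. Let $k\to\infty$ along a subsequence. We obtain $\alpha\in\cB$, a point $x_*\in\partial U$ in the chart with $|x_*'|\le\eps$, a vector $\zeta$ with $B(\zeta)=1$, and $g_*\in[\eps/2,2\eps]$, such that at $x_*$
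\begin{equation}\label{J3}
\ell^\alpha+\Gamma^\alpha-\frac{E^\alpha}{2g_*}+4N\ip{a^\alpha\nu}{(x_*',0)}-2N'\ip{a^\alpha\nu}\nu\ge-C\eps .
\end{equation}

\medskip PART IV:\medskip

The data $(\alpha,x_*,\zeta,g_*)$ lie in a compact set. Let $N'\to\infty$ in \eqref{J3}. Any limit of the data satisfies
\[
a^\alpha(x_*)\nu(x_*)=0,\qquad\ell^\alpha+\Gamma^\alpha-\frac{E^\alpha}{2g_*}\ge-C\eps .
\]
By Lemma \ref{Lbdry}, $E^\alpha(x_*)\ge0$. Since $\ell^\alpha+\Gamma^\alpha$ is bounded independently of $\eps$, we conclude that
\[
0\le E^\alpha(x_*)\le C\eps,\qquad\ell^\alpha+\Gamma^\alpha\ge-C\eps .
\]
Now let $\eps\to0$. Then $x_*\to y$, and we obtain $\alpha\in\cE_0$ and $\zeta$ with $B(\zeta)=1$ and $\ell^\alpha(y)+\Gamma^\alpha(0,\zeta)\ge0$. This contradicts \eqref{neg}.

Hence $\Lambda_k$ is bounded, and \eqref{hess} gives $D^2u\le CI$ in $U$. Suppose that $F$ is weakly nondegenerate. By compactness, a finite sum $\bar a$ of matrices $a^\alpha$ is uniformly positive definite on $\overline U$. By \eqref{dist} and the Lipschitz continuity of $u$, the nonnegative matrix-valued measure $CI-D^2u$ satisfies $\tr(\bar a(CI-D^2u))\le C'$. So it has a bounded density, and $u\in W^{2,\infty}(U)$. Such a function has a second order Taylor expansion at almost every point, and a viscosity solution satisfies the equation at these points.
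\end{proof}

\section{Proof of Theorem \ref{T2}}\label{sec4}

We relax the constraint in such a way that $\varphi-\psi_0$ becomes a strict subsolution, while the solution stays below $\rho$. Then we show that the relaxed solution obeys the original constraint. We use the known facts that $\rho$ is the viscosity solution of $H(D\rho)=0$ with boundary values $\varphi$, and that $\rho(y)-\rho(x)\le\gamma(y-x)$; see \cite[Section 5.3]{L1} and \cite[Section 1]{S}.

\begin{proof}[\textbf{Proof of Theorem \ref{T2}}]
Let $x\in U$, and let $y\in\partial U$ attain the minimum in $\rho(x)$. Since $\gamma^\circ(D\varphi)<1$ on the convex hull of $\overline U$, we have
\[
|x-y|\le C(\rho(x)-\varphi(x))\le C\psi_0(x).
\]
Put $e=(x-y)/|x-y|$. The mean of $D_e\psi_0$ over $[y,x]$ is $\psi_0(x)/|x-y|\ge1/C$. Hence there are $s,\kappa>0$ such that
\begin{equation}\label{trans}
D_e\psi_0\ge\kappa\ \text{ on }[y,x]\qquad\text{whenever }\operatorname{dist}(x,\partial U)\le s .
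\end{equation}
In this case $\psi_0>0$ on $]y,x]$, so $]y,x]\subset U$.

Theorem \ref{T1} with $F\equiv-1$ gives $D^2\rho\le CI$. So for a large fixed $N$, and each $x_0\in U$ with $\operatorname{dist}(x_0,\partial U)\ge s$, there is a polynomial
\[
q(x)=\rho(x_0)+\ip{p}{x-x_0}+N|x-x_0|^2,\qquad|p|\le N,
\]
with $q\ge\rho+|x-x_0|^2$ on $\overline U$. Let $\mathcal Q$ be the compact set of all such polynomials. Choose a smooth function $\chi(t)\ge\max\{0,-t\}$ that vanishes for $t\ge\kappa$, and define
\[
\tilde F[u]=\max\Big\{F[u],\ \max_{q\in\mathcal Q}(u-q),\ \max_{|e|=1}\big(D_eu-\gamma(e)-\chi(D_e\psi_0)\big)\Big\}.
\]
Let $\tilde H(p)=|p|-R$, where $R$ is so large that $\tilde H<0$ on $K^\circ$ and on $D(\varphi-\psi_0)(\overline U)$. The new controls have $\sigma_i=0$ and constant $b$. So, after a cutoff far from $U$, the pair $\tilde F,\tilde H$ satisfies all three assumptions. Since $\rho\ge\varphi$, we have $\tilde F[\varphi-\psi_0]<0$ on $\overline U$. Theorem \ref{T1} gives a solution $u\in W^{2,\infty}(U)$ of
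\begin{equation}\label{relax}
\max\{\tilde F[u],\tilde H(Du)\}=0\ \text{ in }U,\qquad u=\varphi\ \text{ on }\partial U .
\end{equation}
We have $u\le\rho$. At distance at least $s$ from $\partial U$ this follows from $u\le q$. At the other points it follows by integrating $D_eu\le\gamma(e)$ along the segment in \eqref{trans}.

Now let $h\in C^0(\overline U)$ be any viscosity subsolution of $F=0$ with $-\bar\rho\le h\le\rho$, and set
\[
\hat h(x)=\max_{y\in\overline U}\,[h(y)-\gamma(y-x)].
\]
Then $h\le\hat h\le\rho$. Also $\hat h(x)-\hat h(\tilde x)\le\gamma(x-\tilde x)$, so $H(D\hat h)\le0$ in the viscosity sense. A boundary point $y$ contributes at most $-\bar\rho(x)\le h(x)$ to the maximum. Thus for $x\in U$ the maximum is attained at some $y\in U$. The function $h(\cdot+y-x)-\gamma(y-x)$ touches $\hat h$ from below at $x$. It is a subsolution of $F=0$ near $x$, because $F$ is independent of $x$ and $c^\alpha\ge0$. So $\hat h$ is a subsolution of $F=0$, and hence of \eqref{relax}. By comparison, $\hat h\le u$.

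Taking $h=\underline u$ gives $u\ge-\bar\rho$. We may then take $h=u$, which gives $\hat u=u$, and so $H(Du)\le0$. On $\{u=\rho\}$ we have $H(Du)=H(D\rho)=0$ a.e. Therefore, at almost every point where $H(Du)<0$, all the terms in \eqref{relax} other than $F[u]$ are negative, and $F[u]=0$. Thus $u$ satisfies \eqref{main} a.e.
\end{proof}

\appendix
\section{Sharpness of the Assumptions}\label{app}

In these examples $K$ is arbitrary and independent of $x$, and $t>0$ is small.

\begin{example}[The constant $\theta$]
Let $U$ be the unit ball, and
\[
F[u]=\max\{2u-\ip x{Du}-t|x|^2,\ -\Delta u-1\},\qquad\varphi=t(|x|^2-1).
\]
All hypotheses of Theorem \ref{T1} hold, except that $\theta=1$. The solution is $u=-t|x|^2\log|x|$, whose Hessian is not bounded above.
\end{example}

\begin{example}[The boundary values and the subsolution]
These are variants of a well-known example for the homogeneous Monge--Amp\`ere equation; compare \cite{CNS}. Let $F[u]=\max_{|e|=1}(-u_{ee})$, which is invariant and weakly nondegenerate. Let
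\[
U=\{x\in\R^2:\ x_1^{2m}+(x_2-1)^2<1\},\qquad u=tx_2^{\,q},\qquad1<q<2 .
\]
Then $u\notin W^{2,\infty}(U)$, and $u$ is the only solution with its boundary values. Indeed, any solution is convex, so it lies below $u$ on horizontal chords. It also lies above the strict subsolutions $u+\eps(|x|^2-5)$. Near the origin, $u=t|x_1|^{2mq}(2-x_2)^{-q}$ on $\partial U$.

Take $m=1$ and $q=(3+\beta)/2$ with $0<\beta<1$. The boundary values are $C^{3,\beta}$, and they have a uniformly convex $C^{3,\beta}$ extension with small gradient. So $\varphi\in C^{3,\beta}$ does not suffice in Theorem \ref{T1}.

Take $m=2$ and $q=3/2$. Now $\partial U$ and the boundary values are smooth, and $u$ itself is a subsolution. So strictness is needed in Theorem \ref{T1}, and (a) is needed in Theorem \ref{T2}. In particular, uniform ellipticity cannot simply be deleted from the theorem of \cite{S}.
\end{example}

\begin{example}[The condition at the boundary]
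Loss of regularity at characteristic boundary points is classical for linear equations \cite{KN}. Let $\partial U$ be $C^{3,1}$ with a saddle point $y$, and let $0<\beta<1$. Choose vectors $\sigma_1,\sigma_2$ along principal directions such that, at $y$,
\[
\psi_{\sigma_1\sigma_1}=-1-\beta/8,\qquad\psi_{\sigma_2\sigma_2}=1,\qquad\ip{D^2\psi\,\sigma_1}{\sigma_2}=0 .
\]
Put $L=D^2_{\sigma_1\sigma_1}+D^2_{\sigma_2\sigma_2}$, $q=\psi_{\sigma_2}$, $\phi=\psi+q^2/4$ and $h=\psi\phi^\beta$. Since $\psi\le\phi$, for every vector $e$ we have in $U$
\[
h_{ee}\ge\phi^\beta\psi_{ee}+\beta\phi^{\beta-1}\big(\psi\phi_{ee}+\psi_e^2-\tfrac14q^2q_e^2\big).
\]
So $D^2h\ge-CI$. At $y$ we have $L\phi\ge3/8$, $q_{\sigma_1}=0$ and $q_{\sigma_2}=1$. Hence, for some $s>0$, in $U\cap B_{3s}(y)$ we have $L\psi\le-\beta/16$ and $Lh\ge\phi^\beta(L\psi+\beta/4)\ge0$. Choose a smooth $f\ge0$ with $f(y)=0$ and $f=1$ outside $B_s(y)$. Let
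\[
F[u]=\max\{-Lu-f,\ -\Delta u-1\},\qquad\varphi=-t\psi .
\]
All hypotheses of Theorem \ref{T1} other than Assumption \ref{A3} hold, so Section \ref{sec2} provides the solution $u$.

Let $\chi\ge0$ be a cutoff function that equals $1$ on $B_{2s}(y)$. Then $t\chi h$ is a subsolution, so $u\ge t\psi^{1+\beta}$ near $y$. On the other hand, $u/\psi$ has a limit $\mu$ at $y$, and Lemma \ref{Lbdry} gives $\mu L\psi(y)\ge0$. Therefore $\mu=0$, and $u\notin C^{1,\beta'}(\overline U)$ for any $\beta'>\beta$.
\end{example}

\end{document}
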